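\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{geometry, paralist, amsmath, amssymb, amsthm, hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}
\renewcommand{\theproblem}{\Alph{problem}}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\wt}{\widetilde}

\title{Constructible balls that are not collapsible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
All shellable balls are collapsible. Hachimori asked whether this extends to constructible $3$-balls. Benedetti and Ziegler proved that it does, and the problem was left open in all higher dimensions. We show that the answer is negative in every dimension $d\ge 4$, where constructible balls may even need arbitrarily many critical edges. The same method yields shellable evasive $d$-balls for every $d \ge 3$, answering a question of Benedetti and Lutz.
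\end{abstract}

\maketitle

\section{Introduction}

There are two classical ways to certify that a triangulated ball is well behaved. One may assemble it from its facets, which leads to the hierarchy
\[ \textrm{vertex-decomposable} \ \Longrightarrow\ \textrm{shellable} \ \Longrightarrow\ \textrm{constructible}. \]
Or one may shrink it to a point, which leads to the hierarchy
\[ \textrm{non-evasive} \ \Longrightarrow\ \textrm{collapsible} \ \Longrightarrow\ \textrm{contractible}. \]
For balls, each property in the first row implies the one below it; see \cite{Bj, KSS, PB} for background. This note is about whether these vertical implications can be improved.

A pure $d$-complex is \emph{constructible} if it is a simplex, or a nonempty set of points, or the union of two constructible $d$-complexes whose intersection is a constructible $(d-1)$-complex. A complex is \emph{collapsible} if it can be reduced to a vertex by repeatedly removing a free face together with the facet containing it. It is \emph{non-evasive} if it is a vertex, or if it has a vertex whose link and deletion are both non-evasive; otherwise it is \emph{evasive}.

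The following problem was posed by Hachimori for $d=3$. Benedetti recorded it as open for each $d\ge4$, and to our knowledge it has remained so.

\begin{problem}[{\cite[pp.~54, 66]{Hac}, \cite[Section 4.1]{Ben}}]\label{prob}
Is every constructible $d$-ball collapsible?
\end{problem}

Three known facts speak in favor of a positive answer:
\begin{compactenum}[(1)]
\item Benedetti and Ziegler proved that every constructible $d$-ball collapses onto a complex of dimension $d-2$ \cite{BZ}. This gives a positive answer for $d=3$.
\item Constructible balls and spheres are endo-collapsible \cite[Theorem 4.1]{Ben}. In particular, a constructible sphere minus a facet is collapsible in every dimension. This applies also to the unshellable constructible spheres found recently by Benedetti and Menara \cite{BMe}.
\item Constructible contractible complexes that do not collapse are known in all dimensions $d \ge 2$ \cite[Example 11.2.9]{Bar}, \cite{BB}. But these examples have no free faces at all, whereas every boundary ridge of a ball is free.
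\end{compactenum}

We show that the answer is negative in all the remaining dimensions, and by an arbitrarily wide margin.

\begin{maintheorem}\label{thmA}
For any $d\ge 4$ and $m\ge1$ there is a constructible $d$-ball on which every discrete Morse function has at least $m$ critical edges. In particular, this ball is not collapsible.
\end{maintheorem}

The starting point is the idea of Benedetti and Bolognini behind the examples in (3). They take several copies of a shellable complex with only one free ridge \cite{ABL}, and identify these ridges. Constructibility survives the gluing, but collapsibility does not, because all copies depend on the same face. A related pigeonhole argument, for partitionability, is in \cite{DGKM}. In a ball, a ridge cannot be shared by many pieces, so we let the pieces compete for \emph{vertices} instead. We glue $k$ copies of a shellable block to a central ball, so that certain special vertices of the blocks fall into a common set of size $n<k$. The ball then has a branched double cover to which each block contributes one cohomology class. On the other hand, a collapse would leave room for only one class per special vertex.

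The same block shows that the middle vertical implication cannot be improved either. Benedetti and Lutz found an evasive collapsible $3$-ball that is not locally constructible, and asked whether a locally constructible ball, or $3$-ball, can be evasive \cite[Section~7]{BL}. Since shellable balls are locally constructible \cite{BZ}, the next result answers their question.

\begin{maintheorem}\label{thmB}
For any $d\ge3$ there is a shellable $d$-ball that is evasive.
\end{maintheorem}

\section{Construction of the counterexamples}

All complexes are finite, and all balls, spheres and arcs are piecewise linear (PL). We use regular neighborhoods and general position as in \cite{RS}. By \emph{starring} a face we mean performing a stellar subdivision at it. We need four classical facts.
\begin{compactenum}[(F1)]
\item Every triangulated ball has a shellable simplicial subdivision \cite{BM}; see also \cite{AB}.
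\item Every triangulated $(d-1)$-sphere is the boundary of a shellable $d$-ball \cite{Pac}.
\item Starring a face of a shellable complex gives a shellable complex \cite{PB}.
\item Every subdivision of a complex is refined by one obtained from that complex by a sequence of starrings \cite[Chapter 1]{Zee}.
\end{compactenum}

\begin{lemma}\label{lem:fill}
Every triangulated sphere bounds a shellable ball in which each interior face contains an interior vertex.
\end{lemma}

\begin{proof}
Take the ball given by (F2), and star one at a time the interior faces having all their vertices on the boundary. Each step removes such a face and creates none. The boundary does not change, and shellability is preserved by (F3).
\end{proof}

We view a discrete Morse function as an acyclic matching on the nonempty faces; the unmatched faces are called \emph{critical}. A collapse to a vertex gives an acyclic matching with no critical edge. On a regular CW complex, the number of critical $1$-cells is at least the first Betti number, over any field \cite{For}.

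Let $L$ be a subcomplex of $K$. A \emph{branched double cover} of $(K,L)$ is a continuous map $\pi\colon X\to |K|$, with $X$ compact Hausdorff, that is bijective over $|L|$ and is a two-sheeted covering over $|K|\setminus |L|$. We do not ask $X$ to be a manifold, or $L$ to have codimension two. The notion depends only on the topological pair $(|K|,|L|)$. If a simplex $\sigma$ is not in $L$, then $\sigma\setminus|L|$ is star-shaped, so $\sigma$ has exactly two lifts to $X$. A simplex of $L$ has exactly one. These lifts make $X$ a regular CW complex, and $\pi$ is injective on each closed cell.

\begin{lemma}\label{lem:morse}
Let $X$ be a branched double cover of $(K,L)$, where $L$ has $n$ vertices. If $K$ has an acyclic matching with $c$ critical edges, then $\dim H^1(X;\F_3)\le 2c+n$.
\end{lemma}

\begin{proof}
We lift each matched pair $\sigma\subset\tau$ as follows.
\begin{compactitem}
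\item If $\sigma\notin L$, the two lifts of $\tau$ contain different lifts of $\sigma$. We match each lift of $\tau$ with the lift of $\sigma$ that it contains.
\item If $\tau\in L$, we match the lift of $\sigma$ with the lift of $\tau$.
\item If $\sigma\in L$ and $\tau\notin L$, we match the lift of $\sigma$ with one of the two lifts of $\tau$.
\end{compactitem}
Since $\pi$ is injective on closed cells, a closed gradient path in $X$ would project to a closed gradient path in $K$. So the lifted matching is acyclic. A critical $1$-cell of $X$ is either a lift of a critical edge, or the unmatched lift of an edge that is matched in $K$ with a vertex of $L$. Hence there are at most $2c+n$ of them.
\end{proof}

We now describe the block. Fix $d\ge3$, and let $Q$ be the cone over an iterated barycentric subdivision of the boundary of the $d$-simplex. Choose two $(d-2)$-simplices $L_1,L_2$ of $\partial Q$. Each $L_i$ lies in exactly two facets of $\partial Q$, say
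\[ A_i=L_i*a_i \qquad \textrm{and} \qquad A_i'=L_i*a_i'. \]
The vertices $a_i$ and $a_i'$ are not adjacent, because barycentric subdivisions are flag. We take $L_1$ and $L_2$ so far apart that $A_1\cup A_1'$ is disjoint from $A_2\cup A_2'$, and no edge joins $L_1$ to $L_2$. Let $\Phi_i$ be the $d$-simplex $L_i*a_i*a_i'$, and set
\[ G:=Q\cup\Phi_1\cup\Phi_2, \qquad L:=L_1\cup L_2 .\]
Since $Q\cap\Phi_i=A_i\cup A_i'$, the complex $G$ is a shellable $d$-ball. The simplex $L_i$ is an interior face of $G$, while all its proper faces lie in $\partial G$. We call the $2d-2$ vertices of $L$ the \emph{terminals}. Let
\[ h_i:=A_i\cap\partial G=\partial L_i*a_i, \]
which is a $(d-2)$-ball in the $(d-1)$-sphere $\partial G$.

Take two copies $Q^{\pm}$ of $Q$ and two copies $\Phi_i^{\pm}$ of each $\Phi_i$. Glue $\Phi_i^{\pm}$ to $Q^{\pm}$ along $A_i'$, and to $Q^{\mp}$ along $A_i$. This identifies all four copies of $L_i$. The result $\wt G$ is a branched double cover of $(G,L)$, in which a lifted path changes sign exactly when it crosses $A_1$ or $A_2$.

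If an arc $\gamma$ in $G$ joins two terminals and otherwise misses $L$, its preimage $\wt\gamma$ is a circle. We call $\gamma$ \emph{plain} if it meets $A_1\cup A_2$ only in its endpoints. We call $\gamma$ \emph{twisted} if it runs in $\partial G$ from $L_1$ to $L_2$, and its interior meets $h_1\cup h_2$ in exactly two transverse crossings, first through $h_2$ and then through $h_1$.

\begin{lemma}\label{lem:degree}
There is a surjective homomorphism $\xi\colon H_1(\wt G;\Z)\to\Z$ such that $\xi(\wt\gamma)=0$ if $\gamma$ is a plain arc with both endpoints in the same $L_i$, and $\xi(\wt\gamma)=\pm3$ if $\gamma$ is twisted.
\end{lemma}

\begin{proof}
Let $f\colon G\to[0,1]$ be continuous, with $f=0$ on $A_1$ and $f=1$ on $A_2$. Define $\wt f\colon\wt G\to\R/2\Z$ to be $f$ on the pieces with sign $+$, and $-f$ on the pieces with sign $-$. This is well defined, because $f\equiv -f \pmod 2$ on $A_1\cup A_2$. Let $\xi$ be the map induced by $\wt f$ on first homology.

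Along the two lifts of an arc $\gamma$, the map $\wt f$ undergoes opposite displacements $\delta$ and $-\delta$. The circle $\R/2\Z$ has length $2$, so $\xi(\wt\gamma)=\pm\delta$. For a plain arc, $\delta$ is up to sign the difference of the values of $f$ at the endpoints. This is $0$ if both endpoints lie in the same $L_i$. It is $\pm 1$ for an arc going from $L_1$ to $L_2$ through the apex of $Q$, so $\xi$ is onto.

A twisted arc is cut by its two crossings into three subarcs. Along the lift that starts with sign $+$, a continuous real lift of $\wt f$ is given on these subarcs by $f$, by $2-f$, and by $2+f$, respectively. It passes through the values $0,1,2,3$, so $\delta=3$.
\end{proof}

The next step produces the region along which the block will be glued.

\begin{proposition}\label{prop:block}
Let $d\ge4$. There is a subdivision of $G$ that does not subdivide $L$, and in which $\partial G$ has a subcomplex $D$ with the following properties.
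\begin{compactenum}[\rm (i)]
\item $D$ is a $(d-1)$-ball, $D\cap L$ is the set of terminals, and the terminals lie on $\partial D$.
\item The preimage $\wt D$ of $D$ in $\wt G$ consists of two copies of $D$, identified at the terminals.
\item $H^1(\wt G,\wt D;\F_3)\neq0$.
\end{compactenum}
\end{proposition}

\begin{proof}
For each terminal $v$, star a facet of $\partial G$ containing $v$. Then star a new boundary facet containing $v$ and the new vertex, and so on. After $d-1$ steps we obtain a boundary facet $F_v$ consisting of $v$ and of $d-1$ new vertices, all interior to one original facet of $\partial G$. The simplices $F_v$ are pairwise disjoint, and $F_v$ meets $A_1\cup A_2$ only in $v$.

The set $Y:=h_1\cup h_2\cup\bigcup_v F_v$ is the disjoint union of two contractible polyhedra. By Alexander duality, $\partial G\setminus Y$ is connected. Since $\dim\partial G\ge3$, by general position $\partial G$ contains an embedded tree $\tau=\tau_1\cup\alpha\cup\tau_2$ of the following shape.
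\begin{compactitem}
\item For each vertex $v$ of $L_i$, the subtree $\tau_i$ has one leaf in the interior of the face of $F_v$ opposite to $v$. Apart from these leaves, $\tau_i$ misses $Y$.
\item The arc $\alpha$ goes from $\tau_1$ to $\tau_2$. It crosses $h_2$ transversally once, then it crosses $h_1$ transversally once, and otherwise it misses $Y$.
\end{compactitem}
Let $N$ be a small regular neighborhood of $\tau$ in the closure of $\partial G\setminus\bigcup_v F_v$. It is a $(d-1)$-ball, disjoint from $L$, that meets each $F_v$ in a $(d-2)$-ball lying in both boundaries. So $D:=N\cup\bigcup_v F_v$ satisfies (i).

Let us make $N$ a subcomplex. The subcomplex $L$ is induced. So if $C$ is the subcomplex induced on the other vertices, every simplex is the join of a face of $L$ and a face of $C$. By starring all edges between $L$ and $C$ at points close enough to $L$, we may assume $N\subseteq|C|$. Now subdivide $C$ so that $N$ is a subcomplex, and extend this subdivision to $G$ by joins. This leaves $L$ intact.

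Since $D\setminus L$ is contractible, the covering over it is trivial, which gives (ii). Hence $H_1(\wt D;\Z)$ is generated by the circles $\wt\gamma$, where for each pair of terminals we pick one arc $\gamma$ joining them in $D$ and missing the other terminals. We pick the arc that runs straight through the two simplices $F_v$, and along $\tau$ in between. It is plain if its endpoints lie in the same $L_i$, and twisted otherwise. By Lemma \ref{lem:degree}, the reduction of $\xi$ modulo $3$ is a nonzero class in $H^1(\wt G;\F_3)$ that restricts to zero on $\wt D$. So it comes from a nonzero class in $H^1(\wt G,\wt D;\F_3)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thmA}]
Let $t:=2d-2$, and choose a prime $q>t$ with $q(q-t)\ge 2m$. Let $T:=\{1,\dots,t\}\times\F_q$. Call \emph{lines} the $q^2$ subsets
\[ \{(j,\,a+bj)\,:\,1\le j\le t\}\subseteq T, \qquad a,b\in\F_q. \]
Each line has $t$ points, the lines cover $T$, and two distinct lines share at most one point.

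\smallskip\noindent\emph{Step 1: the ball.}
Let $B_0$ be a $d$-ball, and regard $T$ as a subset of $\partial B_0$. For each line $\ell$ we choose a $(d-1)$-ball $D_\ell\subseteq\partial B_0$ so that
\[ D_\ell\cap T=\ell\subseteq\partial D_\ell, \qquad D_\ell\cap D_{\ell'}=\ell\cap\ell' \quad\textrm{for } \ell\ne\ell'. \]
To do so, for each point $p$ of $T$ and each line through $p$, take a small $(d-1)$-simplex with a vertex at $p$, in such a way that these simplices meet only in points of $T$. Connect the $t$ simplices of each line by a tree. Since $\dim\partial B_0\ge3$, the trees can be chosen pairwise disjoint. Then thicken them as in Proposition \ref{prop:block}.

The PL homeomorphisms of a sphere of dimension at least $2$ act transitively on $t$-tuples of distinct points, and they extend to the ball by coning. So for each $\ell$ there is a PL homeomorphism $\varphi_\ell\colon D\to D_\ell$ taking the terminals onto $\ell$. Glue a copy $G_\ell$ of $G$ to $B_0$ via $\varphi_\ell$, and set
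\[ B:=B_0\cup\bigcup_\ell G_\ell. \]
Each $G_\ell$ meets the union of $B_0$ and of the other blocks exactly in $D_\ell$. So if we attach the blocks one at a time, at each stage we glue two $d$-balls along a $(d-1)$-ball in their boundaries. Thus $B$ is a $d$-ball. Let $\Lambda\subseteq B$ be the union of all copies of $L_1$ and $L_2$.

\smallskip\noindent\emph{Step 2: a constructible triangulation.}
Triangulate $B_0$ so that the points of $T$ are vertices and the $D_\ell$ are subcomplexes. For each $\ell$, subdivide the source and the target of $\varphi_\ell$ so that $\varphi_\ell$ is a simplicial isomorphism. By (F1), we may also assume that $D_\ell$ is shellable. These choices are independent of one another, because different balls $D_\ell$ share at most a vertex.

Extend these subdivisions to $B_0$ and to each $G_\ell$ in order of increasing dimension, by coning over every simplex whose boundary has been subdivided, and leaving the other simplices alone. Since $D\cap L$ consists of vertices, no face of $\Lambda$ is subdivided. Finally, star the faces of $B_0$ that are spanned by vertices of some $D_\ell$ but do not belong to $D_\ell$. Now each $D_\ell$ is induced in $B_0$, and two blocks share at most one vertex. So we have a triangulation of $B$ as a simplicial complex, in which $\Lambda$ is a subcomplex with vertex set $T$.

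Of this triangulation we keep only the subcomplex
\[ \Sigma:=\partial B_0\cup\Lambda\cup\bigcup_\ell\partial G_\ell , \]
and we fill in the rest with Lemma \ref{lem:fill}, using new interior vertices each time. First we fill all copies of the $(d-1)$-balls $A_i$ and $A_i'$, whose boundaries lie in $\Sigma$. Then we fill $B_0$ and all copies of the $d$-balls $Q$, $\Phi_1$, $\Phi_2$. Every new face contains a new vertex, so the result is a simplicial complex. Two PL balls with the same boundary are PL homeomorphic by a map fixing that boundary. So the result is again a triangulation of $B$ containing $\Sigma$.

This triangulation is constructible. In each block, $A_i$ and $A_i'$ are shellable and intersect in the $(d-2)$-simplex $L_i$, so $A_i\cup A_i'$ is constructible. The balls $Q,\Phi_1,\Phi_2$ are shellable, $\Phi_1$ and $\Phi_2$ are disjoint, and $Q\cap\Phi_i=A_i\cup A_i'$. So each $G_\ell$ is constructible. Finally, $B$ is obtained from the shellable ball $B_0$ by attaching the blocks $G_\ell$, one at a time, along the shellable $(d-1)$-balls $D_\ell$.

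\smallskip\noindent\emph{Step 3: counting critical edges.}
Let $X_0$ consist of two copies of $B_0$, identified at the points of $T$. The part of $X_0$ lying over $D_\ell$ consists of two copies of $D_\ell$, identified at the points of $\ell$. By Proposition \ref{prop:block}(ii), we can glue a copy of $\wt G$ to it along $\wt D$, covering $\varphi_\ell$. Doing so for every $\ell$, we obtain a branched double cover $X$ of $(B,\Lambda)$.

Since $X_0$ is connected, the map $H^1(X,X_0;\F_3)\to H^1(X;\F_3)$ is injective. By excision,
\[ H^1(X,X_0;\F_3)\;\cong\;\bigoplus_\ell H^1(\wt G,\wt D;\F_3), \]
and each of the $q^2$ summands is nonzero by Proposition \ref{prop:block}(iii). The complex $\Lambda$ has $tq$ vertices. So if an acyclic matching on $B$ has $c$ critical edges, Lemma \ref{lem:morse} gives
\[ q^2\;\le\;\dim H^1(X;\F_3)\;\le\;2c+tq . \]
Therefore $c\ge q(q-t)/2\ge m$.
\end{proof}

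For non-evasive complexes, the edges of the branch set impose a further restriction.

\begin{lemma}\label{lem:evasive}
Let $X$ be a branched double cover of $(K,L)$. If $K$ is non-evasive and any two vertices of $L$ are joined by an edge of $L$, then $H_1(X;\F_3)=0$.
\end{lemma}

\begin{proof}
We use induction on the number of vertices of $K$, the case of one vertex being clear. Let $v$ be a vertex whose link $M$ and deletion $K'$ are non-evasive, hence contractible. Let $X'$ be the preimage of $K'$. By induction, $H_1(X';\F_3)=0$. Let $\wt M$ be the preimage of a small copy of $M$ surrounding $v$.

If $v\notin L$, then $\wt M$ consists of two copies of $M$, and $X$ is obtained from $X'$ by attaching a cone over each of them. Since $M$ is contractible, $X$ is homotopy equivalent to $X'$.

If $v\in L$, then $X$ is the mapping cone of a map $\wt M\to X'$. So it suffices to show that the induced map on $H_0$ is injective. If $v$ has a neighbor in $L$, then $\wt M$ is a branched double cover of the connected complex $M$ with nonempty branch set, so $\wt M$ is connected. Otherwise $L=\{v\}$. In this case $X'$ consists of two disjoint copies of $K'$, and $\wt M$ has one component in each.
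\end{proof}

\begin{proof}[\bf Proof of Theorem B]
Let $d=3$, and start from the shellable block $G$. Here $L_1$ and $L_2$ are interior edges, and $h_1,h_2$ are disjoint arcs in the $2$-sphere $\partial G$.

We claim that any terminal $u\in L_1$ is joined to any terminal $v\in L_2$ by a twisted arc $\gamma_{uv}$. Cutting $\partial G$ open along $h_1$ and $h_2$ gives an annulus. An interior point of $h_1$ has two copies $r',r''$ on the first boundary circle, and an interior point of $h_2$ has two copies $p',p''$ on the second. Orient the two circles in parallel, and choose the names so that $(u,r',r'')$ and $(p',p'',v)$ are both in cyclic order. Then there are three disjoint arcs in the annulus joining $u$ to $p'$, $r'$ to $p''$, and $r''$ to $v$. Their union in $\partial G$ is the desired arc.

We now enlarge $G$ four times, once for each pair $(u,v)$, to create an interior edge $uv$ parallel to $\gamma=\gamma_{uv}$. Choose two discs $R_1,R_2$ in the current boundary, on opposite sides of $\gamma$, such that $R_1\cap R_2=\gamma$ and $R:=R_1\cup R_2$ is a disc that has $u,v$ on its boundary and contains no other terminal. By (F3) and (F4), after starring boundary faces we may assume that $R_1$ and $R_2$ are subcomplexes and that the ball is still shellable. This does not affect $L_1$, $L_2$, or the edges between terminals created earlier, because these are all interior. With new vertices $z_1,z_2,y$, attach in this order
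\[ z_1*R_1,\qquad z_2*R_2,\qquad z_1z_2*\gamma,\qquad z_1z_2uv,\qquad y*(uvz_1\cup uvz_2). \]
The three cones are added following a shelling of their base discs. The tetrahedra of $z_1z_2*\gamma$ are added in order along $\gamma$: the first is attached along two triangles, and the others along three. The tetrahedron $z_1z_2uv$ is attached along $z_1z_2u\cup z_1z_2v$, because $u$ and $v$ were not adjacent before. So we have extended the shelling. The edge $uv$ is now interior, and all terminals are still on the boundary.

The attached tetrahedra form a $3$-ball $\Omega$, which meets the previous ball in $R$. The cover is trivial over $R\setminus\{u,v\}$, so we extend it by attaching two copies of $\Omega$, identified at $u$ and $v$. This does not change its homotopy type. Since $\Omega$ is contractible, the circle lying over the edge $uv$ is homotopic to $\wt\gamma$. We carry the remaining twisted arcs to the new boundary by a homeomorphism from $R$ to the complementary disc of $\partial\Omega$ that fixes $\partial R$. This changes the circles lying over them only by homotopies.

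After four steps we have a shellable $3$-ball $P$, and a branched double cover $X$ of $(P,L)$ that deformation retracts onto $\wt G$. By Lemma \ref{lem:degree}, the reduction of $\xi$ modulo $3$ gives a nonzero class in $H^1(X;\F_3)$ that vanishes on the circles lying over the four new edges. Let $X^+$ be obtained from $X$ by identifying the two lifts of each new edge. Up to homotopy, this amounts to attaching a disc along each of the four circles. Hence $H^1(X^+;\F_3)\ne0$. But $X^+$ is a branched double cover of $(P,L^+)$, where $L^+$ is the complete graph on the four terminals. By Lemma \ref{lem:evasive}, $P$ is evasive.

For $d>3$ we take iterated suspensions of $P$, which are shellable balls. They are evasive, because a complex $K$ is non-evasive whenever its suspension is \cite{Wel}. Indeed, the link of an apex is $K$, while the link and the deletion of any other vertex are suspensions, to which induction applies.
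\end{proof}

\begin{remark}\label{rem:size}
For $d=4$ one can take $q=7$ in the proof of Theorem \ref{thmA}. The resulting non-collapsible ball consists of a central ball and $49$ blocks, whose terminals fall on $42$ vertices. We have not estimated its number of facets, which depends on (F1) and (F2). The assumption $d\ge4$ is used to embed and separate trees in a boundary sphere, and to match the terminals freely. By \cite{BZ}, it cannot be dropped.
\end{remark}

\begin{remark}\label{rem:knots}
Obstructions to collapsibility coming from codimension-two subcomplexes go back to Goodrick \cite{Goo} and Lickorish \cite{Lic}, and were developed in \cite{BZ, Ben, BL}. For shellability and vertex-decomposability, see \cite{EH}. Lemmas \ref{lem:morse} and \ref{lem:evasive} belong to this circle of ideas, and Lemma \ref{lem:degree} is a form of Fox's three-coloring of the trefoil \cite{Fox}. The bounds in \cite{Lic, BZ, Ben} compare the fundamental group of the complement with the number of $(d-2)$-faces of the subcomplex. Our $\Lambda$ has $2q^2$ such faces, more than the number of classes we found. What is small is its number of vertices. A knot has as many vertices as edges, so for knots the two counts cannot be told apart.
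\end{remark}

\begin{remark}\label{rem:LC}
Constructible balls are locally constructible \cite{BZ} and endo-collapsible \cite{Ben}. So by Theorem \ref{thmA}, for $d\ge4$ neither of these two properties forces a $d$-ball to be collapsible.
\end{remark}

\section{Open problems}

Theorem \ref{thmA} shows that for $d=4$, the dimension $d-2$ in the theorem of Benedetti and Ziegler cannot be lowered. It also uses many blocks. This suggests two questions.

\begin{question}
Let $d\ge5$. Does every constructible $d$-ball collapse onto a complex of dimension $d-3$?
\end{question}

\begin{question}
Let $d\ge4$. If two shellable $d$-balls intersect in a shellable $(d-1)$-ball, is their union collapsible?
\end{question}

\begin{thebibliography}{99}

\bibitem{AB} K.~Adiprasito and B.~Benedetti, \emph{Subdivisions, shellability, and collapsibility of products}, Combinatorica 37 (2017), 1--30.

\bibitem{ABL} K.~Adiprasito, B.~Benedetti and F.~H.~Lutz, \emph{Extremal examples of collapsible complexes and random discrete Morse theory}, Discrete Comput. Geom. 57 (2017), 824--853.

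\bibitem{Bar} J.~A.~Barmak, \emph{Algebraic topology of finite topological spaces and applications}, Lecture Notes in Math. 2032, Springer, 2011.

\bibitem{Ben} B.~Benedetti, \emph{Discrete Morse theory for manifolds with boundary}, Trans. Amer. Math. Soc. 364 (2012), 6631--6670.

\bibitem{BB} B.~Benedetti and D.~Bolognini, \emph{Non-ridge-chordal complexes whose clique complex has shellable Alexander dual}, J. Combin. Theory Ser. A 180 (2021), 105430.

\bibitem{BL} B.~Benedetti and F.~H.~Lutz, \emph{Knots in collapsible and non-collapsible balls}, Electron. J. Combin. 20 (2013), no.~3, P31.

\bibitem{BMe} B.~Benedetti and G.~Menara, \emph{Constructible unshellable spheres}, arXiv:2611.39748.

\bibitem{BZ} B.~Benedetti and G.~M.~Ziegler, \emph{On locally constructible spheres and balls}, Acta Math. 206 (2011), 205--243.

\bibitem{Bj} A.~Bj\"orner, \emph{Topological methods}, in: Handbook of Combinatorics, Elsevier, 1995, 1819--1872.

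\bibitem{BM} H.~Bruggesser and P.~Mani, \emph{Shellable decompositions of cells and spheres}, Math. Scand. 29 (1971), 197--205.

\bibitem{DGKM} A.~M.~Duval, B.~Goeckner, C.~J.~Klivans and J.~L.~Martin, \emph{A non-partitionable Cohen--Macaulay simplicial complex}, Adv. Math. 299 (2016), 381--395.

\bibitem{EH} R.~Ehrenborg and M.~Hachimori, \emph{Non-constructible complexes and the bridge index}, European J. Combin. 22 (2001), 475--489.

\bibitem{For} R.~Forman, \emph{Morse theory for cell complexes}, Adv. Math. 134 (1998), 90--145.

\bibitem{Fox} R.~H.~Fox, \emph{A quick trip through knot theory}, in: Topology of 3-manifolds and related topics, Prentice-Hall, 1962, 120--167.

\bibitem{Goo} R.~E.~Goodrick, \emph{Non-simplicially collapsible triangulations of $I^n$}, Proc. Cambridge Philos. Soc. 64 (1968), 31--36.

\bibitem{Hac} M.~Hachimori, \emph{Combinatorics of constructible complexes}, Ph.D. thesis, University of Tokyo, 2000.

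\bibitem{KSS} J.~Kahn, M.~Saks and D.~Sturtevant, \emph{A topological approach to evasiveness}, Combinatorica 4 (1984), 297--306.

\bibitem{Lic} W.~B.~R.~Lickorish, \emph{Unshellable triangulations of spheres}, European J. Combin. 12 (1991), 527--530.

\bibitem{Pac} U.~Pachner, \emph{P.L. homeomorphic manifolds are equivalent by elementary shellings}, European J. Combin. 12 (1991), 129--145.

\bibitem{PB} J.~S.~Provan and L.~J.~Billera, \emph{Decompositions of simplicial complexes related to diameters of convex polyhedra}, Math. Oper. Res. 5 (1980), 576--594.

\bibitem{RS} C.~P.~Rourke and B.~J.~Sanderson, \emph{Introduction to piecewise-linear topology}, Springer, 1972.

\bibitem{Wel} V.~Welker, \emph{Constructions preserving evasiveness and collapsibility}, Discrete Math. 207 (1999), 243--255.

\bibitem{Zee} E.~C.~Zeeman, \emph{Seminar on combinatorial topology}, IH\'ES, 1963.

\end{thebibliography}

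\end{document}
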